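\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OW}{\mathrm{OW}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\SODECO}{\mathrm{SODECO}}
\newcommand{\ODECO}{\mathrm{ODECO}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Orthogonal tensor decomposition from rank one slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koiran characterized the real and complex tensors of order 3 that have an
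orthogonal decomposition by conditions on their slices. We give a simpler proof
of this characterization. It rests on two observations: the span of the slices
has a basis of rank one matrices, and the factors of any such basis are
automatically orthogonal. Only textbook facts on diagonalizable matrices are
used. In particular, we need no simultaneous singular value decomposition,
real or complex, and no form of Witt's theorem.

We also give a short proof of Koiran's theorem on the closure of the set of
decomposable symmetric tensors. The same argument answers his question about
the corresponding statement for ordinary tensors.
\end{abstract}

\tableofcontents

\section{Introduction}

When can a tensor of order 3 be made diagonal by orthogonal changes of
coordinates? Boralevi, Draisma, Horobe\c{t} and Robeva~\cite{BDHR} showed that
over the real numbers this is decided by quadratic equations.
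Koiran~\cite{Koiran} gave an answer in terms of slices which also covers the
complex numbers, where equations alone do not suffice. The purpose of this
paper is to give a simpler proof of his result.

Throughout, $K$ is $\rr$ or $\cc$, and $K^n$ carries the bilinear form
$\ip{a}{b}=a^Tb$. There is no complex conjugation, so a nonzero vector
$a\in\cc^n$ can be \emph{isotropic}, i.e., satisfy $\ip{a}{a}=0$. A square
matrix is \emph{orthogonal} if its rows are orthonormal for this form.

\begin{definition}\label{def:main}
A tensor $T\in K^{n\times n\times n}$ has an \emph{orthogonal decomposition} if
\begin{equation}\label{eq:dec}
T=\sum_{j=1}^n \alpha_j\, a_j\otimes b_j\otimes c_j,
\end{equation}
where $\alpha_j\in K$ and $a_j,b_j,c_j$ are the $j$-th rows of three orthogonal
matrices $A,B,C$. When $A=B=C$, this is an \emph{orthogonal Waring
decomposition}. The two resulting sets of tensors are written $\OT_n(K)$ and
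$\OW_n(K)$.
\end{definition}

In the language of polynomials used in~\cite{Koiran}, (\ref{eq:dec}) says that
the trilinear form of $T$ is $g(Ax,By,Cz)$ with $g=\sum_j\alpha_jx_jy_jz_j$.

The $x$-, $y$- and $z$-\emph{slices} of $T$ are the matrices
\[
X_k=(T_{kij})_{i,j},\qquad Y_k=(T_{ikj})_{i,j},\qquad Z_k=(T_{ijk})_{i,j}
\qquad(1\le k\le n).
\]
For a symmetric tensor $S$ these three tuples coincide, and we write $S_k$.

\subsection{Results and methods}

The characterization in~\cite{Koiran} has a symmetric part and an ordinary
part.

\begin{theorem}[{\cite[Sections 3.1 and 3.2]{Koiran}}]\label{th:sym}
A symmetric tensor $S\in K^{n\times n\times n}$ lies in $\OW_n(K)$ if and only
if $S_1,\ldots,S_n$ are commuting diagonalizable matrices.
\end{theorem}

\begin{definition}\label{def:adm}
A tuple $(M_1,\ldots,M_s)$ of matrices of the same format is
\emph{admissible} if:
\begin{itemize}
\item[(i)] every $M_k^TM_k$ is diagonalizable and has the same rank as $M_k$;
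\item[(ii)] all the products $M_kM_l^T$ and $M_k^TM_l$ are symmetric.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Sections 4.1 and 4.2]{Koiran}}]\label{th:ord}
A tensor $T\in K^{n\times n\times n}$ lies in $\OT_n(K)$ if and only if each of
its three tuples of slices is admissible.
\end{theorem}

Over $\rr$, diagonalizability in Theorem~\ref{th:sym} and condition~(i) in
Theorem~\ref{th:ord} always hold, so that only quadratic equations remain.

Theorem~\ref{th:ord} is the harder part and is our main target. We know of two
earlier proofs.
\begin{itemize}
\item The proof in~\cite{Koiran} first makes all $z$-slices diagonal by
orthogonal changes of coordinates. Over $\cc$ this step is imported from
Choudhury and Horn~\cite[Theorems 2 and 9]{CH}, and over $\rr$ it is the
simultaneous singular value decomposition~\cite{MM}. One then checks that the
hypotheses survive such changes of coordinates, treats the reduced tensor, and
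completes a basis with Witt's extension theorem.

\item The proof in~\cite[Section 3.2]{BDHR} is for $K=\rr$. It attaches an
algebra to $T$ and splits it into simple homogeneous ideals. For each ideal it
constructs isometries that identify the three tensor factors, and then
verifies that the resulting tensor falls under the symmetric case.
\end{itemize}

Our proof never changes coordinates and does not go through the symmetric case.
Admissibility implies that the matrices
$\left(\begin{smallmatrix}0&X_k\\X_k^T&0\end{smallmatrix}\right)$ have a basis
of common eigenvectors. Any such basis will do, orthogonal or not, for the
following two reasons.
\begin{itemize}
\item[(a)] The eigenvector equations $X_kw=\lambda_kv$, taken together, say
that the combination $\sum_lw_lZ_l$ of $z$-slices is the matrix $\lambda v^T$.
Hence the span of the $z$-slices has a basis of rank one matrices.
\item[(b)] Linearly independent rank one matrices in the span of an admissible
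tuple always have orthogonal, non-isotropic factors.
\end{itemize}
Point (a) gives a decomposition of $T$, and two applications of (b) show that
it is orthogonal. The argument also applies to rectangular tensors, a case that
was left open over $\cc$ in~\cite[Section 1.4]{Koiran}.

Several ingredients come from earlier work. The block matrix above is the
classical Jordan--Wielandt dilation. Over $\rr$, the dilated slices and their
common eigenspaces already occur in~\cite{BDHR}, where they serve to construct
ideals. The passage from rank one matrices spanning the slices to a
decomposition of the tensor is standard in algebraic
complexity~\cite[Chapter 14]{BCS}. The orthogonality in (b) extends a
computation that~\cite{Koiran} performs on the reduced tensor.

For Theorem~\ref{th:sym} the gain is smaller. The proofs in~\cite{Koiran} and
in the paper of Huang, Lu, Ye and Zhang~\cite{HLYZ} are already short once the
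slices have been diagonalized by a common \emph{orthogonal} matrix. Ours does
without that step. It uses vectors $v$ whose contraction with $S$ is a multiple
of $v\otimes v$, an idea found in the work of Attal and \'Emery~\cite{AE} on
the real symmetric case (see also~\cite[Section 3]{ADP}).

\subsection{Orbit closures}

Allowing isotropic vectors in a decomposition leads to two larger classes, also
introduced in~\cite{Koiran}. The class $\ODECO_n(\cc)$ consists of the sums
$\sum_{j=1}^r u_j\otimes v_j\otimes w_j$ in which each list $(u_j)$, $(v_j)$,
$(w_j)$ is linearly independent and pairwise orthogonal. Requiring
$u_j=v_j=w_j$ gives the class $\SODECO_n(\cc)$. Here is the other main result
of that paper.

\begin{theorem}[{\cite[Section 3.3]{Koiran}}]\label{th:symcl}
The inclusions $\OW_n(\cc)\subseteq\SODECO_n(\cc)\subseteq\overline{\OW_n(\cc)}$
hold for all $n\ge1$, and both are strict when $n\ge2$.
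\end{theorem}

The original proof obtains the second inclusion from isotropic supplements and
Witt's theorem, and its strictness from a case analysis with Hessian
determinants. We replace the first argument by solving a linear system, and the
second by computing the rank of a $2\times2$ matrix. The same proof gives:

\begin{theorem}\label{th:ordcl}
The inclusions $\OT_n(\cc)\subseteq\ODECO_n(\cc)\subseteq\overline{\OT_n(\cc)}$
hold for all $n\ge1$, and both are strict when $n\ge2$.
\end{theorem}

Strictness of the second inclusion for all $n\ge2$ is raised as a question
in~\cite[Section 4.3]{Koiran}, where the other assertions are proved. We take
closures in the Euclidean topology. Both theorems then also hold for the
Zariski closure, which contains the Euclidean one.

\subsection{Open problems}

We do not determine the two closures, and we do not revisit the necessary
conditions that~\cite{Koiran} derives from approximate simultaneous
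diagonalization. For progress in the symmetric case see Biaggi, Draisma and
Seynnaeve~\cite{BDS}.

\section{Background}

\subsection{Combinations of slices}

For $x,z\in K^n$ let $X(x)=\sum_kx_kX_k$ and $Z(z)=\sum_kz_kZ_k$. For a
symmetric tensor we write $S(z)$. The entries $Z(z)_{kj}$ and $(X_kz)_j$ are
both equal to $\sum_lT_{kjl}z_l$, so
\begin{equation}\label{eq:rows}
\text{the $k$-th row of $Z(z)$ is $(X_kz)^T$.}
\end{equation}
If $T=\sum_ju_j\otimes v_j\otimes w_j$, then
\begin{equation}\label{eq:contract}
X(x)=\sum_j\ip{u_j}{x}\,v_jw_j^T,\qquad Z(z)=\sum_j\ip{w_j}{z}\,u_jv_j^T.
\end{equation}
Note also that a matrix $ab^T$ with $b\neq0$ is symmetric only if $a$ is a
multiple of~$b$.

\subsection{Diagonalization}

The following textbook facts (see~\cite{HJ}) are the only results that we
quote.

\begin{fact}\label{fact:one}
Real symmetric matrices are diagonalizable over $\rr$. A complex matrix
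annihilated by a polynomial with simple roots is diagonalizable.
\end{fact}

\begin{fact}\label{fact:sim}
Commuting diagonalizable matrices have a basis of common eigenvectors. In
particular, their linear combinations are diagonalizable.
\end{fact}

\subsection{Orthogonal vectors}

We call \emph{frame} a list $(f_1,\ldots,f_r)$ of pairwise orthogonal vectors
with $\ip{f_j}{f_j}\neq0$ for all $j$. A frame is linearly independent, as one
sees by pairing a linear relation with each $f_j$.

\begin{lemma}\label{lem:frame}
The set $\OT_n(K)$ consists of the sums $\sum_{j=1}^ru_j\otimes v_j\otimes w_j$
where $(u_j)$, $(v_j)$, $(w_j)$ are frames. The set $\OW_n(K)$ consists of the
sums $\sum_{j=1}^rv_j^{\otimes3}$ where $(v_j)$ is a frame.
\end{lemma}

Allowing scalar coefficients in these sums changes nothing: zero terms can be
dropped, and a nonzero coefficient can be absorbed by taking its cube root.

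\begin{proof}
It suffices to extend a frame to a frame of length $n$, which can then be
rescaled to an orthonormal basis. Let $E$ be the span of a frame of length
$r<n$. Then $E\cap E^\perp=0$, so $K^n=E\oplus E^\perp$. A nonzero
$a\in E^\perp$ is not orthogonal to all of $K^n$, so $\ip{a}{b}\neq0$ for some
$b\in E^\perp$. One of $a$, $b$, $a+b$ is therefore non-isotropic. Append it
to the frame and repeat.
\end{proof}

\section{Orthogonal decomposition of symmetric tensors}

The proof of Theorem~\ref{th:ord} in Section~\ref{sec:ord} does not depend on
this section.

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{th:sym}]
If $S\in\OW_n(K)$, then~(\ref{eq:contract}) gives $S_k=A^TD_kA$ with $D_k$
diagonal and $A^T=A^{-1}$. These matrices commute and are diagonalizable.

Conversely, let $v_1,\ldots,v_n$ be any basis of common eigenvectors of the
$S_k$. By~(\ref{eq:rows}), every row of the symmetric matrix $S(v_j)$ is a
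multiple of $v_j^T$. Hence $S(v_j)=\gamma_jv_jv_j^T$ for some $\gamma_j\in K$.
Let $J=\{j:\gamma_j\neq0\}$ and let $j\in J$. The nonzero matrix $S(v_j)$ is
diagonalizable, so its square is nonzero, and $\ip{v_j}{v_j}\neq0$. For
$i\neq j$, the symmetry of $S$ gives $S(v_j)v_i=S(v_i)v_j$, that is,
\[
\gamma_j\ip{v_i}{v_j}\,v_j=\gamma_i\ip{v_i}{v_j}\,v_i .
\]
Since $v_i$ and $v_j$ are independent, $\ip{v_i}{v_j}=0$. Thus
$(v_j)_{j\in J}$ is a frame, and
\[
S=\sum_{j\in J}\frac{\gamma_j}{\ip{v_j}{v_j}}\,v_j^{\otimes3}
\]
because both sides have the same contraction $\gamma_iv_iv_i^T$ with each
basis vector~$v_i$. By Lemma~\ref{lem:frame}, $S\in\OW_n(K)$.
\end{proof}

The $\binom n2$ commutators of the slices are skew-symmetric. We therefore
recover the description of $\OW_n(\rr)$ by $\binom n2^2$ quadratic equations
given in~\cite{Koiran}.

\subsection{Closure properties}

Isotropic vectors can be removed one at a time.

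\begin{lemma}\label{lem:approx}
Every list $(u_1,\ldots,u_r)$ of linearly independent, pairwise orthogonal
vectors of $\cc^n$ is a limit of frames.
\end{lemma}

\begin{proof}
We use induction on the number of isotropic vectors. If there are none, the
list is a frame. Otherwise, say that $u_1$ is isotropic. By linear independence
there is a vector $h$ with $\ip{h}{u_1}=1$ and $\ip{h}{u_j}=0$ for $j>1$.
Replace $u_1$ by $u_1+\epsilon h$. The list stays pairwise orthogonal. For
small $\epsilon\neq0$ it stays independent, and
\[
\ip{u_1+\epsilon h}{u_1+\epsilon h}=2\epsilon+\epsilon^2\ip{h}{h}\neq0.
\]
By induction the new list is a limit of frames. Now let $\epsilon\to0$.
\end{proof}

For $n\ge2$, let $p=e_1+ie_2$ and $q=e_1-ie_2$, where $(e_j)$ is the standard
basis of $\cc^n$. Then $\ip pp=\ip qq=0$ and $\ip pq=2$. The first example
below is from~\cite{Koiran}. The second is a variant of an example
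from~\cite{Koiran}, written as a limit in the same way as in~\cite{BDS}.

\begin{example}\label{ex:cube}
The tensor $p^{\otimes3}$ lies in $\SODECO_n(\cc)$. Its first slice $pp^T$ is
nonzero and has square zero, so $p^{\otimes3}\notin\OW_n(\cc)$ by
Theorem~\ref{th:sym}.
\end{example}

\begin{example}\label{ex:W}
For $\epsilon\neq0$ the vectors $p+\epsilon q$ and $p-\epsilon q$ form a frame.
Hence $\overline{\OW_n(\cc)}$ contains
\[
W=\lim_{\epsilon\to0}
\frac{(p+\epsilon q)^{\otimes3}-(p-\epsilon q)^{\otimes3}}{2\epsilon}
=p\otimes p\otimes q+p\otimes q\otimes p+q\otimes p\otimes p .
\]
\end{example}

\begin{lemma}\label{lem:W}
The tensor $W$ is not of the form $\sum_ju_j\otimes v_j\otimes w_j$ with
linearly independent $w_j$.
\end{lemma}

\begin{proof}
Otherwise, by~(\ref{eq:contract}), the space of all matrices $W(z)$ would be
the span of the $u_jv_j^T$, and so would be spanned by its elements of rank
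one. But
\[
W(z)=\ip qz\,pp^T+\ip pz\,(pq^T+qp^T)
=\begin{pmatrix}p&q\end{pmatrix}
\begin{pmatrix}\ip qz&\ip pz\\ \ip pz&0\end{pmatrix}
\begin{pmatrix}p&q\end{pmatrix}^T
\]
has rank two whenever $\ip pz\neq0$. The elements of rank one are therefore
multiples of $pp^T$, and their span misses $W(e_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symcl}]
Frames are linearly independent, so Lemma~\ref{lem:frame} gives the first
inclusion. Lemmas~\ref{lem:frame} and~\ref{lem:approx} give the second. For
$n\ge2$, the first is strict by Example~\ref{ex:cube}, and the second by
Example~\ref{ex:W} and Lemma~\ref{lem:W}.
\end{proof}

\section{Orthogonal decomposition of ordinary tensors}\label{sec:ord}

\subsection{Admissible tuples}

The \emph{dilation} of a matrix $M$ is the symmetric matrix
\[
\widehat M=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}.
\]
It depends linearly on $M$. Block multiplication gives
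$\widehat M\widehat N=\diag(MN^T,M^TN)$, and consequently
\begin{equation}\label{eq:odd}
\widehat M^{\,2m+1}\text{ is the dilation of }M(M^TM)^m\qquad(m\ge0).
\end{equation}

\begin{lemma}\label{lem:dilation}
If $(M_1,\ldots,M_s)$ is admissible, the matrices $\widehat M_k$ commute and
are diagonalizable over $K$.
\end{lemma}

\begin{proof}
By (ii), the product $\widehat M_k\widehat M_l$ is equal to its transpose
$\widehat M_l\widehat M_k$. Over $\rr$, Fact~\ref{fact:one} completes the
proof. Over $\cc$, let $M=M_k$ and $\pi(t)=\prod_\mu(t-\mu)$, where $\mu$ runs
through the distinct nonzero eigenvalues of $M^TM$. By~(i) we have
$M^TM\,\pi(M^TM)=0$ and $\ker M^TM=\ker M$, so $M\,\pi(M^TM)=0$.
By~(\ref{eq:odd}), $\widehat M$ is annihilated by $t\,\pi(t^2)$, whose roots
$0$ and $\pm\sqrt\mu$ are simple.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $a_1b_1^T,\ldots,a_rb_r^T$ be linearly independent matrices in the span of
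an admissible tuple. Then $(a_j)$ and $(b_j)$ are frames.
\end{lemma}

\begin{proof}
Let $N_j=a_jb_j^T$. By Lemma~\ref{lem:dilation} and Fact~\ref{fact:sim}, the
nonzero matrix $\widehat N_j$ is diagonalizable, so its cube is nonzero.
By~(\ref{eq:odd}) this cube is $\ip{a_j}{a_j}\ip{b_j}{b_j}\widehat N_j$. Hence
$a_j$ and $b_j$ are non-isotropic.

Condition (ii) extends by bilinearity to the span of the tuple. For $i\neq j$,
the matrices
\[
N_iN_j^T=\ip{b_i}{b_j}\,a_ia_j^T\qquad\text{and}\qquad
N_i^TN_j=\ip{a_i}{a_j}\,b_ib_j^T
\]
are therefore symmetric. Suppose that $\ip{b_i}{b_j}\neq0$. The first matrix
shows that $a_i$ and $a_j$ are proportional, so $\ip{a_i}{a_j}\neq0$. The
second then shows that $b_i$ and $b_j$ are proportional, contradicting the
independence of $N_i$ and $N_j$. Thus $\ip{b_i}{b_j}=0$, and in the same way
$\ip{a_i}{a_j}=0$.
\end{proof}

\subsection{The characterization}

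\begin{proof}[Proof of Theorem~\ref{th:ord}]
If $T$ is as in~(\ref{eq:dec}), then~(\ref{eq:contract}) gives $X_k=B^TD_kC$
with $D_k$ diagonal. Hence $X_kX_l^T=B^TD_kD_l^TB$ and
$X_k^TX_l=C^TD_k^TD_lC$, and (i) and (ii) follow. The same applies to the $y$-
and $z$-slices.

Conversely, assume that the slices are admissible. By
Lemma~\ref{lem:dilation} and Fact~\ref{fact:sim}, the common eigenvectors of
the $\widehat X_k$ span $K^n\oplus K^n$. Let $(v,w)$ be one of them, and let
$\lambda=(\lambda_1,\ldots,\lambda_n)$ be its vector of eigenvalues. Then
$X_kw=\lambda_kv$ for all $k$, which by~(\ref{eq:rows}) means that
\[
Z(w)=\lambda v^T .
\]
These vectors $w$ span $K^n$. The span of the $z$-slices therefore has a basis
$u_1v_1^T,\ldots,u_rv_r^T$ of rank one matrices. Expanding
$Z_k=\sum_jw_{jk}u_jv_j^T$ in this basis and setting
$w_j=(w_{j1},\ldots,w_{jn})$, we get
\[
T=\sum_{j=1}^ru_j\otimes v_j\otimes w_j .
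\]
No $w_j$ is zero, since the $Z_k$ span a space of dimension $r$.

By Lemma~\ref{lem:rankone} applied to the $z$-slices, $(u_j)$ and $(v_j)$ are
frames. Now~(\ref{eq:contract}) gives $X(u_j)=\ip{u_j}{u_j}\,v_jw_j^T$, so the
matrices $v_jw_j^T$ lie in the span of the $x$-slices. They are linearly
independent because the $v_j$ are independent and the $w_j$ are nonzero. By
Lemma~\ref{lem:rankone} applied to the $x$-slices, $(w_j)$ is a frame too.
Hence $T\in\OT_n(K)$ by Lemma~\ref{lem:frame}.
\end{proof}

\begin{remark}
The proof never compares the three dimensions of $T$. Theorem~\ref{th:ord}
therefore holds for tensors of any format $n_1\times n_2\times n_3$, with
$A,B,C$ of sizes $n_1,n_2,n_3$ and with $\min(n_1,n_2,n_3)$ terms
in~(\ref{eq:dec}). Note also that the converse does not use the $y$-slices.
\end{remark}

\subsection{Closure properties}

\begin{proof}[Proof of Theorem~\ref{th:ordcl}]
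The first inclusion follows from Lemma~\ref{lem:frame}. For the second, apply
Lemma~\ref{lem:approx} to each of the three lists of a decomposition. Now let
$n\ge2$. The tensor $p^{\otimes3}$ lies in $\ODECO_n(\cc)$, but it violates~(i)
since $X_1\neq0$ and $X_1^TX_1=0$. The tensor $W$ lies in
$\overline{\OW_n(\cc)}\subseteq\overline{\OT_n(\cc)}$, but it is not in
$\ODECO_n(\cc)$ by Lemma~\ref{lem:W}.
\end{proof}

\small
\begin{thebibliography}{10}

\bibitem{ADP}
S.~Attal, J.~Deschamps and C.~Pellegrini.
Complex obtuse random walks and their continuous-time limits.
arXiv:1312.3731, 2013.

\bibitem{AE}
S.~Attal and M.~\'Emery.
\'Equations de structure pour des martingales vectorielles.
In \emph{S\'eminaire de Probabilit\'es XXVIII}, Lecture Notes in Mathematics
1583. Springer, 1994.

\bibitem{BDS}
B.~Biaggi, J.~Draisma and T.~Seynnaeve.
On the quadratic equations for odeco tensors.
arXiv:2206.01521, 2022.

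\bibitem{BDHR}
A.~Boralevi, J.~Draisma, E.~Horobe\c{t} and E.~Robeva.
Orthogonal and unitary tensor decomposition from an algebraic perspective.
\emph{Israel Journal of Mathematics}, 222:223--260, 2017.
We refer to the version arXiv:1512.08031.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi.
\emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem{CH}
D.~Choudhury and R.~A. Horn.
An analog of the singular value decomposition for complex orthogonal
equivalence.
\emph{Linear and Multilinear Algebra}, 21:149--162, 1987.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}, second edition. Cambridge University Press, 2013.

\bibitem{HLYZ}
H.-L. Huang, H.~Lu, Y.~Ye and C.~Zhang.
Diagonalizable higher degree forms and symmetric tensors.
arXiv:2003.08041, 2020.

\bibitem{Koiran}
P.~Koiran.
Orthogonal tensor decomposition and orbit closures from a linear algebraic
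perspective.
arXiv:1905.05094, 2019.

\bibitem{MM}
T.~Maehara and K.~Murota.
Simultaneous singular value decomposition.
\emph{Linear Algebra and its Applications}, 435:106--116, 2011.

\end{thebibliography}

\end{document}
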